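\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[text={6.7in,9.2in},centering]{geometry}
\usepackage{hyperref}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\map}{\dashrightarrow}
\newcommand{\dG}{d_{\sG}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Regular lifts of singular foliations}
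\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every foliation on a complex projective manifold, of any rank and with arbitrary singularities, is the image of a regular foliation of the same rank under the Iitaka fibration of the latter. The regular foliation lives on a projective manifold with the same fundamental group. Thus the birational classification of regular foliations contains that of all foliations. On compact complex manifolds, one can ask instead that the regular foliation have vanishing first Chern class.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Two kinds of hypotheses are known to give a foliation on a complex projective variety a rigid structure. The first is that its canonical class vanishes. Codimension one foliations with canonical singularities and numerically trivial canonical class were described by Loray, Pereira and Touzet on manifolds (\cite{lpt}), and by Druel and Ou on klt spaces (\cite{druel_ou}). Up to a quasi-\'etale cover, they come from products and commutative algebraic groups. In particular, their canonical class is torsion.

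The second is that the foliation has no singular point. Regular foliations are classified on surfaces (\cite{brunella}), and in codimension one on complex tori (\cite{ghys}). On weak Fano manifolds they are fibrations (\cite{druel_fano}). Cascini and Spicer have recently taken a first step towards a classification of all regular foliations of codimension one (\cite{cascini_spicer}). This raises the question of how much of the complexity of singular foliations survives among regular ones when the codimension is not restricted, especially on simply connected manifolds, where there are no suspensions.

\medskip

Our main result says that all of it survives. Let $f\colon X\to Y$ be a surjective morphism with connected fibers. We say that a foliation $\sF$ on $X$ is a \emph{lift} of a foliation $\sG$ on $Y$ if $df$ maps $\sF$ isomorphically onto $\sG$ at a general point of $X$.

\begin{thm}\label{thm:main}
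Let $Y$ be a complex projective manifold of dimension $n$, and let $\sG$ be a foliation of rank $r\ge1$ on $Y$, with arbitrary singularities. Then there exist a projective manifold $X$ of dimension $3n+r$, a surjective morphism $f\colon X\to Y$ whose general fiber is an abelian variety, and a regular foliation $\sF$ on $X$ lifting $\sG$, such that the following holds.
\begin{enumerate}
\item The vector bundle $\sF^*$ is globally generated, and $f$ is birationally equivalent to the Iitaka fibration of $K_\sF$.
\item The morphism $f$ induces isomorphisms $\pi_1(X)\cong\pi_1(Y)$ and $H^j(Y,\sO_Y)\cong H^j(X,\sO_X)$ for $j\le n$.
\item If $\sG$ has a Zariski dense leaf, then so has $\sF$.
\end{enumerate}
\end{thm}

By Item (1), the singular foliation can be recovered from the regular one.

\begin{cor}\label{cor:birational}
Let $(X_1,\sF_1)$ and $(X_2,\sF_2)$ be lifts of $(Y_1,\sG_1)$ and $(Y_2,\sG_2)$ as in Theorem \ref{thm:main}. Any birational equivalence between $\sF_1$ and $\sF_2$ descends to a birational equivalence between $\sG_1$ and $\sG_2$.
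\end{cor}

For instance, a birational classification of regular foliations of rank $r$ with semiample canonical class on simply connected projective manifolds would include a birational classification of all foliations of rank $r$ on projective spaces.

If the fundamental group is allowed to grow, the ambient space can be taken to be a product.

\begin{thm}\label{thm:product}
Let $Y$ and $\sG$ be as in Theorem \ref{thm:main}. There exists a birational morphism $Z\to Y$ from a projective manifold such that, for every abelian variety $A$ of dimension at least $n+r$, the foliation $\sG$ has a regular lift to $Z\times A$ which is invariant under translations.
\end{thm}

Finally, we show that the structure theory of foliations with vanishing first Chern class has no counterpart in arbitrary codimension on general compact complex manifolds, even in the absence of singularities.

\begin{thm}\label{thm:flat}
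Let $Y$ and $\sG$ be as in Theorem \ref{thm:main}. Then $\sG$ has a regular lift $\sH$ to a compact complex manifold $M$ such that $\det\sH$ is flat and $c_1(\sH)=0$ in $H^2(M,\mathbb{Z})$, while $\det\sH^*$ has Kodaira--Iitaka dimension $n$.
\end{thm}

The idea of removing singularities by adding directions along a torus is old. It underlies the turbulent foliations of \cite{ghys} and \cite{brunella}, and their analogues in higher codimension considered by Lo Bianco and Pereira (\cite{lobianco_pereira}). For foliations of rank one, Theorem \ref{thm:product} is essentially that construction. In the differentiable category, del Pino and Witte regularize $b^k$-tangent and elliptic tangent bundles in a similar way (\cite{delpino_witte}).

In higher rank, the lift is integrable only if it is defined by $1$-forms that are closed along the leaves. The main point of this paper is that any foliation has enough exact forms for this purpose, on a birational model that does not depend on the order of their poles (Proposition \ref{prop:model} and Lemma \ref{lemma:exact}). No reduction of the singularities of $\sG$ is needed. The model is a Nash-type blow-up (compare \cite{louis}), and the sheaf spanned by these forms is a leafwise version of Melrose's scattering cotangent bundle (\cite{melrose}). To control the fundamental group, we twist the torus by many double covers, only a few of which ramify at any given point.

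These results fall short of deciding Touzet's conjecture that regular foliations on rationally connected manifolds are algebraically integrable (see \cite{druel_fano}). The manifolds constructed here are never rationally connected (see Remark \ref{rem:genus}).

\subsection*{Structure of the paper}
Section 2 fixes the terminology and studies lifts to a product with an abelian variety over an open set. In Section 3 we construct the birational model on which exact leafwise forms span a vector bundle. Theorem \ref{thm:product} is proved in Section 4. Section 5 contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:birational}, and Section 6 the proof of Theorem \ref{thm:flat}.

\subsection*{Global conventions}
Varieties are irreducible and defined over $\mathbb{C}$, and manifolds are connected. The tangent sheaf $T_X$ of a normal variety $X$ is the sheaf of derivations of $\sO_X$. The fiber of a vector bundle $\sE$ at a point $x$ is written $\sE(x)$.

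\section{Foliations}

We begin with the definitions and a few elementary lemmas.

\begin{defn}
A \emph{foliation} on a complex manifold $Y$ is a saturated coherent subsheaf $\sG\subseteq T_Y$ stable under the Lie bracket. It is \emph{regular} on an open set if it is a subbundle of $T_Y$ there. Its \emph{leaves} are the maximal connected integral manifolds in the largest such open set. If $Y$ is projective, the \emph{canonical class} $K_\sG$ is given by $\sO_Y(K_\sG)\cong\det\sG^*$.

If $\sG$ is regular on $U$ and $h$ is a holomorphic function on $U$, we write $\dG h\in H^0(U,\sG^*)$ for the restriction of $dh$ to $\sG$. We keep the same notation for the induced foliation on an \'etale cover of $U$.
\end{defn}

\subsection{Lifts defined by functions}\label{subsection:lifts}
Let $\sG$ be a regular foliation of positive rank on a smooth variety $U$. Let $A$ be an abelian variety of dimension $N$, and let $\partial_1,\ldots,\partial_N$ be a basis of its Lie algebra. Regular functions $h_1,\ldots,h_N$ on $U$ define a map $h=\sum h_i\partial_i\colon U\to\operatorname{Lie}A$. The vector fields
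\begin{equation}\label{eq:lift}
v+\sum_{i=1}^N \dG h_i(v)\,\partial_i,\qquad v\in\sG,
\end{equation}
span an algebraic subbundle $\sG_h\subseteq T_{U\times A}$. It is the image of $\sG\oplus0$ under the biholomorphism $(y,a)\mapsto(y,a+\exp h(y))$. Hence $\sG_h$ is a regular foliation lifting $\sG$. Its leaves are the translates of the graphs of $\exp\circ\, h$ over the leaves of $\sG$.

\begin{lemma}\label{lemma:dense}
In the above setting, suppose that $U$ is an open subset of a projective manifold $Y$, and that $\sG$ has a Zariski dense leaf $L$. Suppose also that no nontrivial linear combination of the $\dG h_i$ is the restriction to $\sG$ of a holomorphic $1$-form on $Y$. Then the graph $L'$ of $\exp\circ\, h$ over $L$ is Zariski dense in $U\times A$.
\end{lemma}

\begin{proof}
Let $W$ be the Zariski closure of $L'$. It is irreducible. Its ideal is stable under the vector fields \eqref{eq:lift}, so that $W$ is a union of leaves of $\sG_h$. Let $B\subseteq A$ be the stabilizer of $W$.

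Let $y\in L$, and suppose that $(y,a+\exp h(y))\in W$. Then $W$ contains the leaf $L'+a$, hence its closure $W+a$, and therefore $a\in B$. This shows that the fiber of $W$ over $y$ is the coset $\exp h(y)+B$.

The image of $W$ in $U\times A/B$ is thus an irreducible variety, proper over $U$, whose fibers over the Zariski dense set $L$ are single points. It is consequently the graph of a rational map $\psi\colon Y\map A/B$. Since $Y$ is smooth and $A/B$ is an abelian variety, $\psi$ is a morphism.

Suppose that $B\neq A$. Let $\alpha$ be a nonzero holomorphic $1$-form on $A/B$, which we also view as a linear form on $\operatorname{Lie}A$. The algebraic section $(\psi^*\alpha)_{|\sG}-\sum\alpha(\partial_i)\dG h_i$ of $\sG^*$ vanishes along $L$, hence everywhere. This contradicts our assumption. Therefore $B=A$ and $W=U\times A$.
\end{proof}

The next observation will allow us to meet the assumption of Lemma \ref{lemma:dense}.

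\begin{lemma}\label{lemma:infinite}
Let $u$ and $h$ be regular functions on $U$ with $\dG u\neq0$ and $h\neq0$. Then the sections $\dG(u^jh)$, $j\ge0$, span a vector space of infinite dimension.
\end{lemma}

\begin{proof}
Let $P_1$ and $P_2$ be nonzero polynomials such that $\dG(P_1(u)h)=\dG(P_2(u)h)=0$, and set $R:=P_1/P_2$. Then $R'(u)\,\dG u=0$, so that $R$ is constant. The linear map $P\mapsto\dG(P(u)h)$ therefore has a kernel of dimension at most one.
\end{proof}

\subsection{A general position lemma}

\begin{lemma}\label{lemma:general}
Let $\sE$ be a vector bundle of rank $r$ on a variety $Z$ of dimension $n$, and let $V_1,\ldots,V_N$ be finite dimensional spaces of global sections of $\sE$. Suppose that, for every $z\in Z$, the evaluation map $V_i\to\sE(z)$ is surjective for at least $n+r$ indices $i$. If $(\sigma_1,\ldots,\sigma_N)\in V_1\times\cdots\times V_N$ is general, then $\sigma_1,\ldots,\sigma_N$ generate $\sE$.
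\end{lemma}

\begin{proof}
Set $V:=V_1\times\cdots\times V_N$. The variety of pairs $(z,\ell)$, where $\ell$ is a line in $\sE^*(z)$, has dimension $n+r-1$. For each such pair, the elements of $V$ whose components all vanish on $\ell$ form a linear subspace of codimension at least $n+r$. The union of these subspaces is therefore not Zariski dense in $V$.
\end{proof}

\subsection{Resolutions}
We will use the following two known results.

\begin{fact}[{\cite[Corollary 4.7]{gkk}}]\label{fact:fields}
A normal projective variety $X'$ has a projective resolution $\mu\colon X\to X'$, which is an isomorphism over the smooth locus, such that $\mu_*T_X=T_{X'}$. In other words, every local vector field on $X'$ lifts to $X$.
\end{fact}

\begin{fact}[{\cite[Theorem 7.8]{kollar}}]\label{fact:pi1}
If $X_0$ has quotient singularities and $X\to X_0$ is a resolution, then $\pi_1(X)\to\pi_1(X_0)$ is an isomorphism.
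\end{fact}

\section{Leafwise differentials with poles}

In this section, $Y$ is a projective manifold and $\sG$ is a foliation of rank $r\ge1$ on $Y$. Let $D$ be an effective divisor on $Y$ such that $\sO_Y(D)$ is very ample and $\sG$ is regular on the affine open set $U:=Y\setminus\operatorname{Supp}D$. The divisor $D$ may be singular or nonreduced. In particular, we may require that its support contain any given proper closed subset of $Y$. We denote by $t$ a section of $\sO_Y(D)$ with divisor $D$, and also its expression in a local trivialization.

\begin{prop}\label{prop:model}
There exist a projective manifold $Z$, a birational morphism $\beta\colon Z\to Y$ which is an isomorphism over $U$, a vector bundle $\sM$ on $Z$ extending $\sG^*_{|U}$, and an integer $k_0\ge1$ such that the following holds. Set $D_Z:=\beta^*D$.
\begin{enumerate}
\item The restriction map $\Omega^1_U\to\sG^*_{|U}$ extends to a map $\beta^*\Omega_Y^1\to\sM$. For any local equation $t$ of $D$, the form $\dG t/t$ extends to a local section of $\sM$. This section and the image of $\beta^*\Omega^1_Y$ generate $\sM$.
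\item The restriction map $\Omega^1_U\to\sG^*_{|U}$ extends to a map $\Omega_Z^1\to\sM(k_0D_Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $j\colon U\to Y$ be the inclusion. Let $\sM_Y\subseteq j_*(\sG^*_{|U})$ be the coherent subsheaf generated locally by $\dG t/t$ and by the image of $\Omega_Y^1$. It is well defined, since multiplying $t$ by a unit changes $dt/t$ by a regular $1$-form. Its restriction to $U$ is $\sG^*_{|U}$.

The Grassmannian of locally free quotients of rank $r$ of $\sM_Y$ is projective over $Y$, and maps isomorphically onto $Y$ over $U$. Let $Z$ be a projective resolution of the closure of $U$ in this Grassmannian which does not modify $U$. Let $\beta^*\sM_Y\to\sM$ be the universal quotient. Item (1) then holds by construction.

A map between the restrictions to $U$ of two algebraic vector bundles on $Z$ has poles of finite order along $Z\setminus U=\operatorname{Supp}D_Z$. This gives Item (2).
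\end{proof}

\begin{notation}\label{notation:E}
For $k\ge1$, set $\sE_k:=\sM(kD_Z)$. If $k>k_0$, then Proposition \ref{prop:model} (2) gives by duality a map
$$\rho\colon\sE_k^*\to T_Z(-D_Z)\subseteq T_Z$$
extending the inclusion $\sG_{|U}\subseteq T_U$. The vector fields in the image of $\rho$ vanish along $Z\setminus U$.
\end{notation}

Neither $Z$ nor $\sM$ depends on $k$. The following lemma shows that exact forms nevertheless span $\sE_k$ for every $k$.

\begin{lemma}\label{lemma:exact}
Let $k\ge1$, let $z\in Z$, and let $t$ be a local equation of $D$ at $y:=\beta(z)$. For any germ $\varphi$ of holomorphic function at $y$, the form $\dG(\varphi/t^k)$ extends to a holomorphic section of $\sE_k$ near $z$. If $\varphi$ runs through a vector space of germs that surjects onto $\sO_{Y,y}/\mathfrak{m}_y^2$, then the values of these sections at $z$ fill $\sE_k(z)$.
\end{lemma}

\begin{proof}
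We have
$$\dG\Big(\frac{\varphi}{t^k}\Big)=\frac1{t^{k}}\Big(\dG\varphi-k\varphi\,\frac{\dG t}{t}\Big).$$
By Proposition \ref{prop:model} (1), the expression in brackets is a section of $\sM$. Its value at $z$ is the image of $\big(d\varphi(y),-k\varphi(y)\big)$ under a surjective linear map $\Omega^1_Y(y)\oplus\mathbb{C}\to\sM(z)$. Both assertions follow, since $k\neq0$.
\end{proof}

\begin{cor}\label{cor:generated}
For $k\ge1$, the bundle $\sE_k$ is generated by the space of global sections
$$V_k:=\big\{\dG(s/t^k)\ \big|\ s\in H^0(Y,\sO_Y(kD))\big\}.$$
If $k\ge2$, then $\det\sE_k$ is big.
\end{cor}

\begin{proof}
The first statement follows from Lemma \ref{lemma:exact}, because $\sO_Y(kD)$ is very ample. For the second, write $\det\sE_k\cong\det\sE_1\otimes\sO_Z\big(r(k-1)D_Z\big)$. The first factor is globally generated and the second is big.
\end{proof}

\section{Proof of Theorem \ref{thm:product}}

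\begin{proof}[Proof of Theorem \ref{thm:product}]
Choose $D$ as in Section 3, let $Z$ be given by Proposition \ref{prop:model}, and fix $k>k_0$. Let $A$ be an abelian variety of dimension $N\ge n+r$. By Corollary \ref{cor:generated} and Lemma \ref{lemma:general}, there exist regular functions $h_1,\ldots,h_N$ on $U$ such that the forms $\dG h_i$ extend to global sections of $\sE_k$ that generate $\sE_k$.

Let $g\colon Z\times A\to Z$ be the projection, and consider the map
$$g^*\sE_k^*\to T_{Z\times A},\qquad v\mapsto\rho(v)+\sum_{i=1}^N\dG h_i(v)\,\partial_i.$$
Its component along $A$ is injective on every fiber. Its image is therefore a subbundle, which is invariant under translations. Over $U\times A$ this subbundle is the foliation $\sG_h$ of paragraph \ref{subsection:lifts}. It is thus stable under the Lie bracket everywhere, and it lifts $\sG$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:birational}}

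\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct $X$ and $\sF$ in Steps 1 to 4, and check Items (1) to (3) in Steps 5 and 6.

\medskip

\noindent\textit{Step 1. The manifold $X$.}
Set $N:=2n+r$. Let $\sL$ be a very ample line bundle on $Y$, and let $b_1,\ldots,b_N$ be general sections of $\sL^{\otimes2}$, with zero divisors $B_1,\ldots,B_N$. The $B_i$ are smooth and their sum has simple normal crossings. In particular, at most $n$ of them pass through any point of $Y$.

Let $\pi\colon\wt Y\to Y$ be the fiber product of the double covers defined by the $b_i$. Then $\wt Y$ is smooth. It is connected, since no nonempty product of distinct $b_i$ is a square. The cover $\pi$ is Galois with group $\Gamma:=\{\pm1\}^N$. There are sections $w_i$ of $\pi^*\sL$ with $w_i^2=\pi^*b_i$, and an element $\gamma=(\gamma_1,\ldots,\gamma_N)$ of $\Gamma$ multiplies $w_i$ by $\gamma_i$.

Choose $D$ as in Section 3, with support containing all the $B_i$. For use in Section 6, we also require that $\det\sG$ be trivial on $U$. Let $\beta\colon Z\to Y$ be given by Proposition \ref{prop:model}, and let $q\colon\wt Z\to Z$ be the normalization of $Z$ in the function field of $\wt Y$. The induced birational morphism $\wt Z\to\wt Y$ is an isomorphism over $\wt U:=\pi^{-1}(U)$, and $\wt U\to U$ is \'etale.

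Let $E$ be an elliptic curve. Let $\Gamma$ act on $E^N$ by changes of signs, and set
$$X':=(\wt Z\times E^N)/\Gamma\qquad\text{and}\qquad X_0:=(\wt Y\times E^N)/\Gamma.$$
Let $X\to X'$ be a resolution as in Fact \ref{fact:fields}. Denote by $g\colon X\to Z$ and $f\colon X\to Y$ the natural morphisms. The group $\Gamma$ acts freely on $\wt U$, so that $f^{-1}(U)=(\wt U\times E^N)/\Gamma$ is a fiber bundle over $U$ with fiber $E^N$. In particular, $\dim X=3n+r$, and $f$ and $g$ have connected fibers.

\medskip

\noindent\textit{Step 2. Choice of functions.}
Let $k>k_0$ be such that $\sO_Y(kD)\otimes\sL^{\otimes-3}$ is very ample, and set $\sE:=\sE_k$. If $s$ is a global section of this line bundle, then $sw_i^3/t^k$ is a regular function on $\wt U$, and $\gamma\in\Gamma$ multiplies it by $\gamma_i$. In local trivializations, we have
\begin{equation}\label{eq:twisted}
\dG\Big(\frac{sw_i^3}{t^k}\Big)=\frac{w_i}{t^k}\Big(b_i\,\dG s+\frac32\,s\,\dG b_i-k\,s\,b_i\,\frac{\dG t}{t}\Big).
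\end{equation}
By Proposition \ref{prop:model} (1), this form extends to a global section of $q^*\sE$. Let $V_{i,k}\subseteq H^0(\wt Z,q^*\sE)$ be the space of sections obtained in this way.

Let $\wt z\in\wt Z$, and let $y$ be its image in $Y$. If $y\in B_i$, then all sections in $V_{i,k}$ vanish at $\wt z$ by \eqref{eq:twisted}. If $y\notin B_i$, then near $\wt z$ the function $w_i$ is the pull-back of a nowhere vanishing holomorphic germ at $y$. The germs $sw_i^3$ then surject onto $\sO_{Y,y}/\mathfrak{m}_y^2$, and Lemma \ref{lemma:exact} shows that $V_{i,k}$ generates $q^*\sE$ at $\wt z$. This second case occurs for at least $N-n=n+r$ indices $i$, so that Lemma \ref{lemma:general} applies.

Viewed as spaces of forms on $\wt U$, the $V_{i,k}$ increase with $k$. The set of all functions $sw_i^3/t^k$, for varying $s$ and $k$, is stable under multiplication by $H^0(U,\sO_U)$. Since $U$ is affine and $r\ge1$, Lemma \ref{lemma:infinite} shows that $\dim V_{i,k}$ tends to infinity with $k$. We fix $k$ such that $\dim V_{i,k}>h^0(\wt Y,\Omega^1_{\wt Y})$ for all $i$. For general sections $s_1,\ldots,s_N$, the functions $h_i:=s_iw_i^3/t^k$ then have the following properties.
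\begin{enumerate}
\item[(a)] At every point $\wt z\in\wt Z$, with image $y\in Y$, the sections $\dG h_i$ such that $y\notin B_i$ generate $q^*\sE$.
\item[(b)] None of the $\dG h_i$ is the restriction of a holomorphic $1$-form on $\wt Y$.
\end{enumerate}

\medskip

\noindent\textit{Step 3. Lifting vector fields.}
Let $v$ be a section of $\sE^*$ over a Zariski open set $W\subseteq Z$. We claim that $\rho(v)$ lifts to a vector field $\wt v$ on $q^{-1}(W)$. This is clear over $U$. At a general point of a prime divisor contained in $\wt Z\setminus\wt U$, there are analytic coordinates in which $q$ is given by $z_1=u_1^m$ and $z_j=u_j$ for $j\ge2$, where $z_1=0$ is an equation of $Z\setminus U$. By Notation \ref{notation:E}, we have $\rho(v)=z_1\sum a_j\partial_{z_j}$ with $a_j$ holomorphic. Its lift
$$\frac1m\,a_1u_1\partial_{u_1}+u_1^m\sum_{j\ge2}a_j\partial_{u_j}$$
is holomorphic. The claim follows since $\wt Z$ is normal.

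Let $\omega$ be a nonzero holomorphic $1$-form on $E$, and let $\partial_i$ be the dual vector field on the $i$-th factor of $E^N$. The vector field
$$\wt v+\sum_{i=1}^N\dG h_i(v)\,\partial_i$$
on $q^{-1}(W)\times E^N$ is regular. It is invariant under $\Gamma$, because $\gamma$ multiplies both $h_i$ and $\partial_i$ by $\gamma_i$. It therefore descends to the inverse image of $W$ in $X'$. By Fact \ref{fact:fields}, it lifts to a vector field $\tau(v)$ on $g^{-1}(W)$. The construction is $\sO_Z$-linear in $v$, and hence defines a map of vector bundles
$$\tau\colon g^*\sE^*\to T_X.$$

\medskip

\noindent\textit{Step 4. Regularity.}
Let $x\in X$, and set $z:=g(x)$, $y:=f(x)$ and $J:=\{i\mid y\notin B_i\}$. Let $\Delta$ be a small ball around $y$, disjoint from $B_i$ for $i\in J$. For each $i\in J$, choose a holomorphic square root $c_i$ of $b_i$ on $\Delta$.

The quotient $\varepsilon_i:=w_i/c_i$ is a locally constant function with values in $\{\pm1\}$ on the inverse image of $\Delta$ in $\wt Z$, and $\gamma$ multiplies it by $\gamma_i$. The map $(\wt z,e)\mapsto\varepsilon_i(\wt z)\,e_i$ is thus invariant under $\Gamma$, and induces a holomorphic map $p_i\colon f^{-1}(\Delta)\to E$. Likewise, $\varepsilon_i\,\dG h_i$ descends to a holomorphic section $\eta_i$ of $\sE$ on $\beta^{-1}(\Delta)$. For any local section $v$ of $\sE^*$, we have
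$$(p_i^*\omega)\big(\tau(v)\big)=g^*\big(\eta_i(v)\big).$$
Indeed, this identity holds over $U$ by the definition of $\tau$, hence everywhere. By Property (a), the $\eta_i$ with $i\in J$ span $\sE(z)$. It follows that $\tau$ is injective on the fiber at $x$.

The image $\sF$ of $\tau$ is therefore a subbundle of $T_X$, isomorphic to $g^*\sE^*$. Its pull-back to the \'etale cover $\wt U\times E^N$ of $f^{-1}(U)$ is the foliation $\sG_h$ of paragraph \ref{subsection:lifts}. Hence $\sF$ is a regular foliation lifting $\sG$.

\medskip

\noindent\textit{Step 5. Proof of Items (1) and (3).}
By Corollary \ref{cor:generated}, the bundle $\sF^*\cong g^*\sE$ is globally generated, and $\sO_X(K_\sF)\cong g^*\det\sE$ with $\det\sE$ big. Since $g_*\sO_X=\sO_Z$, this proves Item (1).

Suppose that $\sG$ has a Zariski dense leaf. Its intersection with $U$ is the complement of a proper analytic subset of the leaf, and is thus a Zariski dense leaf of $\sG_{|U}$. Any leaf above it in $\wt U$ is Zariski dense as well, since $\wt U$ is irreducible and finite over $U$.

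Suppose that $\sum a_i\dG h_i$, with $a_i\in\mathbb{C}$, is the restriction of a holomorphic $1$-form on $\wt Y$. The $h_i$ transform under pairwise distinct characters of $\Gamma$. Taking isotypic components, we see that each $a_i\dG h_i$ is the restriction of a holomorphic $1$-form, so that $a_i=0$ by Property (b). Lemma \ref{lemma:dense} now gives a Zariski dense leaf of $\sG_h$ in $\wt U\times E^N$. Its image in $X$ lies in a leaf of $\sF$. This proves Item (3).

\medskip

\noindent\textit{Step 6. Proof of Item (2).}
The variety $X_0$ has quotient singularities, and the natural morphism $X\to X_0$ is a resolution. Thus $\pi_1(X)\cong\pi_1(X_0)$ by Fact \ref{fact:pi1}. The origin of $E^N$ defines a section $\sigma\colon Y\to X_0$. It suffices to show that $\sigma_*\colon\pi_1(Y)\to\pi_1(X_0)$ is surjective.

Since $X_0$ is normal, the fundamental group of its open subset $(\wt U\times E^N)/\Gamma$ surjects onto $\pi_1(X_0)$. The former group is generated by $\sigma_*\pi_1(U)$ and by the fundamental groups of the $N$ factors of a fiber. Given $\wt y\in\wt Y$, consider the map
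$$E\to X_0,\qquad e\mapsto[\wt y,(0,\ldots,0,e,0,\ldots,0)],$$
with $e$ in the $i$-th place. Its homotopy class does not depend on $\wt y$, because $\wt Y$ is connected. If $w_i(\wt y)=0$, then it factors through $E/\{\pm1\}\cong\mathbb{P}^1$. It is therefore trivial on fundamental groups for every $\wt y$. This shows that $\sigma_*$ is surjective, and hence that $\pi_1(X)\cong\pi_1(Y)$.

Quotient singularities are rational, so that $H^j(X,\sO_X)\cong H^j(\wt Y\times E^N,\sO)^\Gamma$. For $I\subseteq\{1,\ldots,N\}$, let $\chi_I$ be the character $\gamma\mapsto\prod_{i\in I}\gamma_i$. The $\chi_I$-isotypic part of $\pi_*\sO_{\wt Y}$ is $\sL^{\otimes-|I|}$. That of $H^\bullet(E^N,\sO)$ is a line, placed in degree $|I|$. The K\"unneth formula gives
\begin{equation}\label{eq:cohomology}
H^j(X,\sO_X)\cong\bigoplus_{I}H^{j-|I|}\big(Y,\sL^{\otimes-|I|}\big).
\end{equation}
If $j\le n$, then the summands with $I\neq\emptyset$ are zero by the Kodaira vanishing theorem. This proves Item (2), and with it the theorem.
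\end{proof}

\begin{rem}\label{rem:genus}
By \eqref{eq:cohomology} and Serre duality, we have $h^0(X,\sO_X(K_X))=h^0\big(Y,\sO_Y(K_Y)\otimes\sL^{\otimes N}\big)$. This number is positive since $\sL$ is very ample and $N\ge n+1$. Thus $X$ is not uniruled, even if $Y$ is a projective space.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:birational}]
Let $\varphi\colon X_1\map X_2$ be a birational map sending $\sF_1$ to $\sF_2$. It is a morphism on an open set $X_1^\circ$ whose complement has codimension at least two. Since $\sF_2$ is a subbundle of $T_{X_2}$, the differential $d\varphi$ maps $\sF_1$ into $\varphi^*\sF_2$ at every point of $X_1^\circ$. Sections of $\sO_{X_2}(mK_{\sF_2})$, for $m\ge 0$, therefore pull back to sections of $\sO_{X_1}(mK_{\sF_1})$. The same applies to $\varphi^{-1}$, so that $\varphi$ identifies the canonical rings of $\sF_1$ and $\sF_2$.

By Theorem \ref{thm:main} (1), the quotients of homogeneous elements of the same degree in the canonical ring of $\sF_i$ form the subfield $f_i^*\mathbb{C}(Y_i)$ of $\mathbb{C}(X_i)$. Hence there is a birational map $\psi\colon Y_1\map Y_2$ with $f_2\circ\varphi=\psi\circ f_1$. At a general point, $\sG_i$ is the image of $\sF_i$ under $df_i$. It follows that $\psi$ sends $\sG_1$ to $\sG_2$.
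\end{proof}

\section{Proof of Theorem \ref{thm:flat}}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
We keep the notation of the proof of Theorem \ref{thm:main}. Let $P\to X$ be the complement of the zero section in the line bundle $\det\sF^*\cong g^*\det\sE$.

By the choice of $D$, there is a rational section $\theta$ of $\det\sE$ with neither zero nor pole on $U$. It trivializes $P$ over $f^{-1}(U)$. In this trivialization, $\sF\oplus0$ is a regular foliation on $f^{-1}(U)\times\mathbb{C}^*$ that lifts $\sF$ and is invariant under $\mathbb{C}^*$. We show that it extends to a regular foliation on $P$.

Let $e$ be a local generator of $\det\sE$ on $Z$, write $\theta=ue$, and let $\lambda$ be the fiber coordinate on $P$ defined by $e$. For a local section $v$ of $\sE^*$, the above lift of $\tau(v)$ is the one that annihilates $\lambda/u$, namely
$$\tau(v)+\frac{\rho(v)(u)}{u}\,\lambda\,\partial_\lambda.$$
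The form $du/u$ has at most simple poles along $Z\setminus U$ and no other pole, while $\rho(v)$ vanishes along $Z\setminus U$. The displayed vector field is therefore holomorphic. These vector fields span a $\mathbb{C}^*$-invariant subbundle of $T_P$ which projects isomorphically onto $\sF$ at every point. It is stable under the Lie bracket on a dense open set, hence everywhere.

Let $M$ be the quotient of $P$ by the group generated by multiplication by $2$. This is a bundle of elliptic curves over $X$, and so a compact complex manifold. The foliation on $P$ descends to a regular foliation $\sH$ on $M$ which lifts $\sG$, and $\det\sH^*$ is the pull-back of $\det\sF^*$.

On $P$, this pull-back has a tautological trivialization, which the generator of the deck group multiplies by a constant. Thus $\det\sH^*$ is the flat line bundle associated with a character of $\mathbb{Z}$. Such a character can be deformed to the trivial one, and hence $c_1(\sH)=0$ in $H^2(M,\mathbb{Z})$. Finally, $M\to X$ is proper with connected fibers, so that $\det\sH^*$ and $\det\sF^*$ have the same Kodaira--Iitaka dimension. This dimension is $n$ by Theorem \ref{thm:main} (1).
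\end{proof}

\end{document}
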